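\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\newcommand{\hot}{\widehat{\otimes}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\BB}{\mathfrak{B}}

\begin{document}
\title{Strict Models for $A_\infty$-Bialgebras over a Commutative Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Saneblidze--Umble transfer of $A_\infty$-bialgebra structure can be reversed over every commutative ring. With no connectivity, finiteness or flatness hypothesis, every $A_\infty$-bialgebra is induced by a complete DG bialgebra, which is unique up to weak equivalence. We prove the same with ordinary DG bialgebras when the underlying complex is perfect. We define locally finite $A_\infty$-bialgebras and construct ordinary strict models for them. Over a principal ideal domain, we show that up to equivalence they are exactly the structures induced by DG bialgebras that are free as modules. For ordinary DG bialgebras without any finiteness condition, we show that existence and uniqueness both fail.
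\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a commutative ring with unity. An \emph{$A_\infty$-bialgebra} is a chain complex $X$ of $R$-modules with operations $\omega_m^n:X^{\otimes m}\to X^{\otimes n}$ of degree $m+n-3$, whose boundaries are prescribed by the biassociahedra of S.~Saneblidze and R.~Umble \cite{SU}. It is a \emph{DG bialgebra} when all operations other than $\mu=\omega_2^1$ and $\Delta=\omega_1^2$ vanish. As in \cite{Markl} and \cite{SU}, units and counits are not part of the structure. Complexes are $\mathbb Z$-graded and may be unbounded.

Let $B$ be an $A_\infty$-bialgebra and let $g:A\to B$ be a homology isomorphism with $A$ free. The main theorem of \cite{SU} asserts that $g$ induces an $A_\infty$-bialgebra structure on $A$, unique up to isomorphism, and extends to a morphism $A\Rightarrow B$. Its proof uses that composition with $g^{\otimes n}$ is a homology isomorphism on $\Hom(A^{\otimes m},-)$. This can fail when $B$ has torsion, and so can the conclusion (Example \ref{torsion}). It always holds when $g$ is a chain homotopy equivalence, as it is when $R$ is a field, or when $A$ and $B$ are free and bounded below. We therefore use the word \emph{equivalence} for a chain homotopy equivalence, and for a morphism $\{g_m^n\}$ whose component $g_1^1$ is one. Two DG bialgebras are \emph{weakly equivalent} if they are joined by a zigzag of DG bialgebra maps that are equivalences.

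Transfer assigns an invariant to every DG bialgebra. The theorem of \cite{SU} does not say which $A_\infty$-bialgebras arise in this way, or whether the invariant determines the DG bialgebra. For algebras over a field, Kadeishvili's invariant \cite{Kadeishvili} takes every value and is complete. Transfer for algebras over rings is studied in \cite{MR} and \cite{Petersen}, and homotopy invariance for structures with several outputs in \cite{Fresse} and \cite{HLV}; these results do not produce strict bialgebras. Bar and cobar methods apply to conilpotent bialgebras \cite{GY}. Without conilpotence even coalgebras are problematic: D.~Petersen, V.~Roca i Lucio and S.~Yalin \cite{PRY} model homotopy coherent coalgebras by $A_\infty$-coalgebras, and caution against expecting coassociative models.

In this paper we turn the transfer theorem into a classification. A \emph{complete DG bialgebra} is the limit of a tower of DG algebras with contractible kernels, equipped with a coproduct that takes values in the completed tensor square (Definition \ref{complete}). Associativity, coassociativity and the Hopf relation hold strictly. Ordinary DG bialgebras correspond to constant towers.

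\begin{theorem}\label{main}
Let $R$ be any commutative ring with unity.
\begin{enumerate}
\item[(i)] \textup{(Existence)} Every $A_\infty$-bialgebra $X$ admits an equivalence $X\Rightarrow B$ to a complete DG bialgebra.
\item[(ii)] \textup{(Uniqueness)} Given equivalences $X\Rightarrow B$ and $X'\Rightarrow B'$, the complete DG bialgebras $B$ and $B'$ are weakly equivalent if and only if $X$ and $X'$ are equivalent.
\end{enumerate}
For every complex $A$, transfer is a bijection from weak equivalence classes of complete DG bialgebras chain homotopy equivalent to $A$ onto equivalence classes of $A_\infty$-bialgebra structures on $A$.
\end{theorem}

When $A$ has zero differential, equivalence of structures on $A$ is isomorphism in the sense of \cite{SU}. A complex is \emph{perfect} if it is equivalent to a bounded complex of finitely generated projective modules. For such complexes no completion is needed.

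\begin{theorem}\label{perfect}
Let $R$ be any commutative ring with unity. If $X$, $X'$ and $A$ are perfect, Theorem \ref{main} holds with ordinary DG bialgebras in place of complete ones, including all terms of the zigzag in \textup{(ii)}.
\end{theorem}

An $A_\infty$-bialgebra with a homogeneous $R$-basis is \emph{locally finite} if
\begin{enumerate}
\item[(a)] each basis element lies in a finite subset of the basis whose span is closed under $d$ and all $\omega_1^n$, and
\item[(b)] for any basis elements $x_1,\dots,x_m$, only finitely many basis elements occur as factors in the tensors $\omega_m^n(x_1\otimes\cdots\otimes x_m)$, $n\geq1$.
\end{enumerate}
A morphism between two such objects is \emph{locally finite} if its components $g_m^n$ satisfy (b).

\begin{theorem}\label{locfin}
Let $R$ be any commutative ring with unity.
\begin{enumerate}
\item[(i)] \textup{(Existence)} Every locally finite $A_\infty$-bialgebra $X$ admits an equivalence $X\Rightarrow S(X)$ to a locally finite DG bialgebra that is free as a graded algebra.
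\item[(ii)] \textup{(Uniqueness)} The construction can be made so that $S(X)$ is weakly equivalent to $S(X')$ whenever there is a locally finite equivalence $X\Rightarrow X'$, and to $X$ whenever $X$ is a DG bialgebra.
\item[(iii)] \textup{(Criterion)} If $R$ is a principal ideal domain, an $A_\infty$-bialgebra is equivalent to a DG bialgebra that is free as an $R$-module if and only if it is equivalent to a locally finite $A_\infty$-bialgebra.
\end{enumerate}
\end{theorem}

Our proofs have three steps. First we make the operations strict, at the price of replacing $X^{\otimes n}$ by an equivalent complex $Y(n)$. This is the lax form of Leinster's homotopy algebras \cite{Leinster}. Next we glue the complexes $Y(n)$ along cubes into a complete DG bialgebra $W(Y)$, dualizing constructions of Adams \cite{Adams} and Boardman and Vogt \cite{BV}. Finally we approximate $W(Y)$ by an ordinary bialgebra, freely adjoining the matrix coefficients of a mapping cone. The use of matrix coefficients comes from Tannaka duality; compare J.~P.~Pridham \cite{Pridham} and A.~Guan and A.~Lazarev \cite{GL}, who work over a field. The main new tool is Lemma \ref{enlarge}, which uses neither cofree coalgebras nor flatness.

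We conclude with examples which show, over every field, that both parts of Theorem \ref{main} are false for ordinary DG bialgebras. We do not treat units, counits or antipodes, and we prove the criterion in Theorem \ref{locfin}(iii) only over principal ideal domains.

\section{Segal Algebras}

In this section we list the facts we need from \cite{SU} and express equivalences of $A_\infty$-bialgebras as zigzags of strict maps.

\subsection{The Resolutions $M$ and $N$}

Let $M$ be the free PROP over $\mathbb Z$ on generators $\theta_m^n$ of degree $m+n-3$, where $m,n\geq1$ and $m+n\geq3$. The module $M(m,n)$ has a basis of graphs without directed cycles, with $m$ numbered inputs, $n$ numbered outputs, and ordered incoming and outgoing edges at each vertex. Such a graph has no nontrivial symmetry fixing its outputs.

The \emph{path matrix} of a graph counts the directed paths from each input to each output. Path matrices multiply under composition. Only finitely many graphs have a given path matrix, since the sums of $\mathrm{in}(v)-1$ and of $\mathrm{out}(v)-1$ over the vertices are less than the total number of paths. Let $\nu$ be the number of vertices with at least two inputs plus the number with at least two outputs.

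A \emph{bimodule} $E$ consists of complexes $E(m,n)$, $m,n\geq1$, with commuting actions of $M$ by pre- and postcomposition, and an associative product
\[
\times:E(m,n)\otimes E(m',n')\to E(m+m',n+n').
\]
The product must be compatible with the actions, and commutative up to the block permutations of inputs and outputs. The free bimodule on a set of generators has a basis of graphs, with $\theta$'s and generators as vertices, in which each path from an input to an output meets exactly one generator. Let $N$ be free on generators $\ff_m^n$ of degree $m+n-2$, where $m,n\geq1$, and write $\ff:=\ff_1^1$.

When matrix monomials are read as graphs, the differentials of $\mathcal H_\infty$ and $r\mathcal H_\infty$ constructed in \cite[Sections 7--10]{SU} become differentials on $M$ and $N$. An $A_\infty$-bialgebra is then an algebra over $M$. We use only the following properties, and our results hold for any differentials that have them.
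\begin{enumerate}
\item[(A)] Each graph in $\partial\theta_m^n$ or $\partial\ff_m^n$ has exactly one path from each input to each output. Thus $\partial$ preserves path matrices.
\item[(B)] If $m=1$ or $n=1$, the boundaries are the usual ones for $A_\infty$-(co)algebras and their morphisms. If $m,n\geq2$, then $\partial\theta_m^n$ is $\pm\theta_1^n\theta_m^1$ plus graphs with $\nu\geq3$. The element $\partial\theta_2^2$ is the Hopf relation.
\item[(C)] For $m+n\geq3$, $\partial\ff_m^n$ is $\pm\theta_m^n\ff^{\otimes m}\pm\ff^{\otimes n}\theta_m^n$ plus graphs with at least two vertices other than $\ff$. These graphs, and those in $\partial\theta_m^n$, involve only generators $\theta_i^j,\ff_i^j$ with $i+j<m+n$.
\end{enumerate}

By (B), $P:=H_0(M)$ is the PROP for bialgebras. There is a bimodule map $N\to P$ sending $\ff$ to the identity and the other $\ff_m^n$ to zero. In characteristic zero, the assertion about $M$ in the next lemma is due to M.~Markl \cite{Markl}, using Kontsevich's path grading.

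\begin{lemma}\label{resolution}
The maps $M\to P$ and $N\to P$ are homology isomorphisms. The modules $M(m,n)$, $N(m,n)$ and $P(m,n)$ are free over $\mathbb Z[\Sigma_m]$.
\end{lemma}

\begin{proof}
Fix a path matrix, so that all filtrations are finite. Call a vertex \emph{mixed} if it has at least two inputs and at least two outputs. Call an edge \emph{central} if it runs from a vertex $\theta_i^1$ to a vertex $\theta_1^j$. The graphs with no mixed vertex and no central edge span a subcomplex $M'$. Each consists of coproduct trees, a permutation, and product trees. Hence $M'$ is a sum of tensor products of cellular chains of associahedra. Its homology lies in degree zero, and has a basis that is freely permuted by $\Sigma_m$.

Filter $M/M'$ by $\nu$. By (B), the graded differential replaces a mixed vertex by a central edge. Distinct central edges have no common vertex, and contracting them all gives a graph with $q\geq1$ mixed vertices. The graphs with a given contraction span the $q$th tensor power of an acyclic two-term complex. Thus $M/M'$ is acyclic, which proves the assertions about $M$ and $P$.

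Now filter $N$ by the number of vertices other than $\ff$. By (C), the graded complex is a sum indexed by the graphs of $M$. A summand is spanned by the labelings of the vertices by \emph{before}, \emph{on} and \emph{after} such that, for each edge $u\to v$, either $u$ is before or $v$ is after. The differential changes a label on into before or after, with coefficient $\pm1$.

Choose a vertex $v$ without predecessors. The labelings in which $v$ is before span a subcomplex of the same kind for the remaining vertices. The quotient is the cone of an isomorphism. By induction, the homology of the summand is freely generated by the labeling with all vertices before. So $\alpha\mapsto\ff^{\otimes n}\alpha$ is a homology isomorphism $M\to N$, and its composite with $N\to P$ is the projection. Finally, $\Sigma_m$ acts freely on the graphs of $M$ and $N$.
\end{proof}

\subsection{Segal Algebras Defined}

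\begin{definition}
A \textbf{Segal algebra} is a DG functor $Y$ from $M$ to complexes of $R$-modules, with natural, associative and symmetric products
\[
\times:Y(m)\otimes Y(n)\to Y(m+n),\qquad m,n\geq1,
\]
that are equivalences. It is \textbf{strict} if $M$ acts through $P$. We write $Y\sim Y'$ if $Y$ and $Y'$ are joined by a zigzag of maps of Segal algebras that are equivalences for every $n$.
\end{definition}

An $A_\infty$-bialgebra $X$ gives the Segal algebra $X^\otimes(n):=X^{\otimes n}$. For any Segal algebra $Y$, the complexes $\Hom(X^{\otimes m},Y(n))$ form a bimodule. A \emph{morphism} $X\Rightarrow Y$ is a map from $N$ to this bimodule. When $Y=X'^{\otimes}$, this is a morphism $X\Rightarrow X'$ in the sense of \cite{SU}.

Let $E$ be $M$, $N$ or $P$, and let $e\in E(1,1)$ be the identity or $\ff$. Let $\BB_E(n)$ be the total complex of the bar resolution of the right $M$-module $E(-,n)$ relative to the symmetric groups. Its term in simplicial degree $p$ is
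\[
E(-,n)\otimes_\Sigma\underbrace{M\otimes_\Sigma\cdots\otimes_\Sigma M}_{p+1}.
\]
Define $(E*Y)(n):=\BB_E(n)\otimes_MY$. The shuffle map gives $E*Y$ an associative product. This product is symmetric because the tensor products are taken over $\Sigma$.

\begin{lemma}\label{bar}
The map $M(-,n)\to\BB_E(n)$, $\alpha\mapsto e^{\times n}\otimes\alpha$, is a homotopy equivalence of right $M$-modules. Its inverse and the homotopies can be chosen to preserve path matrices. Consequently the induced maps $\iota:Y(n)\to(E*Y)(n)$ are equivalences, and $E*Y$ is a Segal algebra.
\end{lemma}

\begin{proof}
By Lemma \ref{resolution} the map is a homology isomorphism, and $\BB_E(n)$ is free as a graded $M$-module. Its generators have nonnegative degree and are homogeneous for the path matrix. Since $M$ is nonnegatively graded, the inverse and the homotopies are constructed by the usual induction on the degree of a generator, with homogeneous choices at each step. Now apply $-\otimes_MY$, and note that $\iota$ preserves products.
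\end{proof}

The Segal algebra $P*Y$ is strict, and $Y\leftarrow M*Y\to P*Y$ shows that $Y\sim P*Y$. If $Y$ is strict, there is also an equivalence $P*Y\to Y$. Applying $P*-$ to a zigzag, we see that \emph{strict Segal algebras with $Y\sim Y'$ are joined by a zigzag of strict Segal algebras}.

\subsection{Lifting Morphisms}

The next lemma is the standard cylinder argument.

\begin{lemma}\label{lift}
Let $i:E'\to E$ be a homology isomorphism of bimodules. For every map $\varphi:N\to E$ there is a map $\varphi':N\to E'$ with $i\varphi'(\ff)$ homologous to $\varphi(\ff)$.
\end{lemma}

\begin{proof}
Let $N_r$ be the sub-bimodule generated by the $x=\ff_m^n$ with $m+n\leq r$. We construct a bimodule $C_r$, free on generators $x,x',t_x$, in which the $x$ and the $x'$ generate two copies of $N_r$. The \emph{fold} $C_r\to N_r$ sends $x$ and $x'$ to $x$, and $t_x$ to zero. The differential will have the form
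\[
\partial t_x=x'-x-c_x,\qquad c_x\in\ker(C_{m+n-1}\to N_{m+n-1}).
\]
Start with $C_1=0$, and suppose $C_r$ is defined. It is also free on the elements $x,t_x,\partial t_x$. Filter it by the total degree of the vertices other than $t_x$ and $\partial t_x$. The graded pieces of $C_r/N_r$ are sums of tensor products of acyclic two-term complexes. So the fold has acyclic kernel. If $m+n=r+1$, then $\partial x'-\partial x$ is a cycle in this kernel, and we choose $c_x$ to bound it. This defines $C_{r+1}$.

We now define $\varphi'$ together with maps $h:C_r\to E$ such that $h(x)=\varphi(x)$ and $h(x')=i\varphi'(x)$. At the inductive step, $z:=\varphi'(\partial x)$ is a cycle and $iz=\partial(\varphi(x)+h(c_x))$. Since the cone of $i$ is acyclic, there are $y\in E'$ and $u\in E$ with
\[
\partial y=z,\qquad \partial u=iy-\varphi(x)-h(c_x).
\]
Set $\varphi'(x):=y$ and $h(t_x):=u$.
\end{proof}

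\begin{proposition}\label{zigzag}
Let $Y$ be a Segal algebra.
\begin{enumerate}
\item[(i)] An $A_\infty$-bialgebra $X$ admits an equivalence $X\Rightarrow Y$ if and only if $X^\otimes\sim Y$.
\item[(ii)] Every equivalence of complexes $g:A\to Y(1)$ extends to a morphism $A\Rightarrow Y$ for some $A_\infty$-bialgebra structure on $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) An equivalence $X\Rightarrow Y$ gives a map $N*X^\otimes\to Y$. Its composite with $\iota$ is $(g_1^1)^{\times n}$, so it is an equivalence. Hence $X^\otimes\sim P*X^\otimes\sim N*X^\otimes\sim Y$.

Conversely, lift $N\to P$ along $M\to P$. This gives a morphism $X\Rightarrow X^\otimes$ with $g_1^1$ homotopic to the identity. Move it along the zigzag by composition and by Lemma \ref{lift}, which applies because $\Hom(X^{\otimes m},-)$ preserves equivalences.

(ii) This is the Transfer Algorithm of \cite[Section 11]{SU}. Composition with $g^{\times n}$ is a homology isomorphism $\tilde g:\Hom(A^{\otimes m},A^{\otimes n})\to\Hom(A^{\otimes m},Y(n))$. By (C) and induction on $m+n$, the required equations are $\nabla\omega_m^n=z$ and $\nabla g_m^n=\pm\tilde g\omega_m^n+u$, where $z$ and $u$ are known. Since $\partial^2=0$, we have $\nabla z=0$ and $\nabla u=\mp\tilde gz$. The cone of $\tilde g$ is acyclic, so there is a solution.
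\end{proof}

By (i), the existence of an equivalence $X\Rightarrow X'$ is an equivalence relation.

\section{Complete DG Bialgebras}

\subsection{Complete DG Bialgebras Defined}

A \emph{complete complex} is the degreewise limit $B$ of a tower $\cdots\to B_2\to B_1$ whose maps are split surjections of graded modules with contractible kernels. Each $B_{r+1}$ is then the direct sum of $B_r$ and a contractible complex. Put $B^{\hot n}:=\lim_rB_r^{\otimes n}$. The projection $B^{\hot n}\to B_1^{\otimes n}$ is an equivalence. A map $B\to B'$ is \emph{continuous} if each composite $B\to B'_r$ factors through a term of the tower of $B$.

\begin{definition}\label{complete}
A \textbf{complete DG bialgebra} is a complete complex $B$, defined by a tower of DG algebras, together with a continuous coassociative map of DG algebras $\Delta:B\to B^{\hot2}$. Maps are required to be continuous, and weak equivalence is defined by zigzags as before.
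\end{definition}

The complexes $B^{\hot n}$ form a strict Segal algebra $B^{\hot}$. By a morphism $X\Rightarrow B$ we mean a morphism $X\Rightarrow B^{\hot}$.

\subsection{The Complete Bialgebra $W(Y)$}

A \emph{Segal coalgebra} consists of complexes $Y(n)$, associative products $\times$ that are equivalences, and chain maps $\Delta_i:Y(n)\to Y(n+1)$, $1\leq i\leq n$. We require $\Delta_j\Delta_i=\Delta_i\Delta_{j-1}$ for $i<j$. For $y\in Y(m)$ we require that $\Delta_i(y\times y')$ equal $\Delta_iy\times y'$ if $i\leq m$, and $y\times\Delta_{i-m}y'$ otherwise.

A strict Segal algebra is a Segal coalgebra, with $\Delta_i$ the coproduct in position $i$. Moreover $Y(n)$ is then a DG algebra under
\begin{equation}\label{product}
Y(n)\otimes Y(n)\overset{\times}{\longrightarrow}Y(2n)\longrightarrow Y(n),
\end{equation}
where the second map multiplies positions $i$ and $n+i$ for each $i$. The maps $\Delta_i$ are multiplicative by the Hopf relation, and the maps $\times$ are multiplicative by symmetry.

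Let $I$ be the cochain algebra of an interval. It has orthogonal idempotents $e_0,e_1$ with sum $1$, and an element $\tau$ of degree $-1$, with $e_0\tau=\tau=\tau e_1$ and $de_1=\tau=-de_0$. The coefficients of $e_0$ and $e_1$ are chain homotopic algebra maps $\ev_0,\ev_1:I\to\mathbb Z$. For a sequence $\bn=(n_1,\dots,n_q)$ of positive integers with sum $|\bn|$, put
\[
Z(n):=I^{\otimes(n-1)}\otimes Y(n),\qquad Z(\bn):=Z(n_1)\otimes\cdots\otimes Z(n_q).
\]
Think of block $j$ as a row of $n_j$ points with a copy of $I$ in each gap.

\begin{definition}
Given a Segal coalgebra $Y$, let $W_r\subseteq\prod_{|\bn|\leq r}Z(\bn)$ consist of the families $w$ such that, for gap $i$ of any block $j$ of any $\bn$,
\begin{equation}\label{faces}
\ev_0w_{\bn}=\Delta_i\,w_{(\dots,n_j-1,\dots)},\qquad
\ev_1w_{\bn}=\times\,w_{(\dots,i,\,n_j-i,\dots)}.
\end{equation}
Here $\ev_0$ and $\ev_1$ act on that gap, $\Delta_i$ acts on $Y(n_j-1)$, and $\times$ acts on $Y(i)\otimes Y(n_j-i)$, with Koszul signs. Define $W=W(Y):=\lim_rW_r$, and let $\pi:W\to W_1=Y(1)$ be the projection.
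\end{definition}

\begin{lemma}\label{W}
Put $U_n:=\tau^{\otimes(n-1)}\otimes Y(n)$.
\begin{enumerate}
\item[(i)] Taking the component with $\tau$ in every gap is an isomorphism of graded modules $W_r\approx\bigoplus_{|\bn|\leq r}U_{n_1}\otimes\cdots\otimes U_{n_q}$.
\item[(ii)] $W$ is a complete complex. In particular, $\pi$ is an equivalence.
\item[(iii)] The formula $(\Delta w)_{\bn,\bn'}:=w_{\bn\bn'}$, where $\bn\bn'$ is the concatenation, defines a continuous coassociative coproduct. If $Y$ is a strict Segal algebra, $W$ is a complete DG bialgebra.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An element of $I^{\otimes p}\otimes Q$ is determined by its coefficient of $\tau^{\otimes p}$ and its $2p$ faces. These can be prescribed arbitrarily, provided the faces agree in codimension two. Now induct on the number of gaps. The faces prescribed by \eqref{faces} do agree in codimension two, by the identities of a Segal coalgebra.

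(ii) By (i), $W_r\to W_{r-1}$ is split as a graded map. Its kernel is the sum of the terms with $|\bn|=r$. On the kernel, the differential consists of the internal differentials and the maps $\pm\times$ joining adjacent blocks. Regard $\bn$ as a set of cuts in a row of $r\geq2$ points, and filter by the number of cuts other than the one after the first point. The graded pieces are sums of cones of equivalences. Since the filtration is finite and split as a filtration of graded modules, the kernel is contractible.

(iii) The proof of (i) shows that $W_r$ is a graded summand of $\prod Z(\bn)$, and that it remains the solution set of \eqref{faces} after tensoring with any module. The family $(w_{\bn\bn'})$ satisfies \eqref{faces} in each variable. So $\Delta$ is a chain map $W_{2r}\to W_r\otimes W_r$, and it is clearly coassociative. If $Y$ is a strict Segal algebra, both sides of \eqref{faces} are algebra maps. Hence $W_r$ is a subalgebra of $\prod Z(\bn)$, and $\Delta$ is multiplicative.
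\end{proof}

\subsection{The Classification}

\begin{proof}[Proof of Theorem \ref{main}]
(i) We construct an equivalence $X\Rightarrow W(P*X^\otimes)$ by the method of acyclic models. Let $\mathcal V$ be the DG category of right $M$-modules with Day convolution, so that $M(-,m)\otimes M(-,n)=M(-,m+n)$. Then $x:=M(-,1)$ is an $A_\infty$-bialgebra in $\mathcal V$. By Lemma \ref{bar}, $\BB_P$ is a strict Segal algebra in $\mathcal V$. Lemma \ref{W} involves only finite sums, tensor products and summands, so it applies in $\mathcal V$. Define a bimodule by
\[
E(m,n):=\lim_r\Hom_{\mathcal V}\bigl(x^{\otimes m},W_r(\BB_P)^{\otimes n}\bigr).
\]
Projection to $W_1^{\otimes n}$, the product $\times$ and the augmentation give homology isomorphisms
\[
\kappa:E(m,n)\to\Hom_{\mathcal V}(x^{\otimes m},\BB_P(n))\to P(m,n).
\]

We construct a map $N\to E$. Send $\ff$ to a cycle $g$ with $\pi g=\iota$. Since $\pi$ is multiplicative, $\kappa$ sends both $\mu(g\times g)$ and $g\theta_2^1$ to the product of $P$. Next, by \eqref{faces}, the maps $w\mapsto\times w_{(1,1)}$ and $w\mapsto\Delta_1w_{(1)}$ are the two ends of $w\mapsto w_{(2)}$, so they are chain homotopic. Hence $\kappa$ sends both $\Delta g$ and $(g\times g)\theta_1^2$ to the coproduct of $P$. We can therefore choose images for $\ff_2^1$ and $\ff_1^2$. For $m+n\geq4$, the image of $\partial\ff_m^n$ is a cycle of positive degree. It bounds, and the induction continues.

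The symmetric monoidal DG functor $-\otimes_MX^\otimes$ sends $x$ to $X$ and $W_r(\BB_P)$ to $W_r(P*X^\otimes)$. It turns $N\to E$ into the desired morphism. This morphism is an equivalence because $\pi g=\iota$.

(ii) If $B$ and $B'$ are weakly equivalent, then $X^\otimes\sim B^{\hot}\sim B'^{\hot}\sim X'^\otimes$, and Proposition \ref{zigzag} applies. Conversely, if $X$ and $X'$ are equivalent, then $B^{\hot}$ and $B'^{\hot}$ are joined by a zigzag of strict Segal algebras. The functor $W$ preserves equivalences by Lemma \ref{W}(ii). It remains to show that $B$ is weakly equivalent to $W(B^{\hot})$.

Let $W'$ be the set of solutions of \eqref{faces} with $w_{\bn}\in I^{\otimes(|\bn|-q)}\otimes B^{\hot|\bn|}$. For each $r$ choose integers $t_{r,1}\geq\cdots\geq t_{r,r}\geq r$, nondecreasing in $r$, such that $\Delta$ induces maps $B_{t_{r,n}}\to B_{t_{r,n+1}}^{\otimes2}$. Let $W'_r$ be the set of solutions for $|\bn|\leq r$, with $B^{\hot n}$ replaced by $B_{t_{r,n}}^{\otimes n}$. As in Lemma \ref{W}, the maps $W'_{r+1}\to W'_r$ are graded split surjections, and the projections $W'_r\to B_{t_{r,1}}$ are equivalences. Thus $W'=\lim_rW'_r$ is a complete DG bialgebra. There are maps of complete DG bialgebras
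\begin{equation}\label{unit}
W(B^{\hot})\longrightarrow W'\longleftarrow B.
\end{equation}
The first is induced by $\times$. The second sends $b$ to the family whose $\bn$-component is $1$ tensored with the iterated coproduct of $b$ in $B^{\hot|\bn|}$. Both commute with the projections to $B$, so both are equivalences.

The last assertion follows from (i), (ii) and Proposition \ref{zigzag}(ii).
\end{proof}

When $B$ is ordinary, $W'=W(B^\otimes)$, so \eqref{unit} gives an equivalence $B\to W(B^\otimes)$.

\section{Ordinary DG Bialgebras}

In this section we replace $W(Y)$ by an ordinary DG bialgebra that maps to it.

\subsection{Twisted Modules}

Let $Y$ be a Segal coalgebra and let $s$ denote suspension. By Lemma \ref{W}, $W$ is the completed tensor coalgebra on $U:=\prod_nU_n$. By \eqref{faces}, its differential is a coderivation with only a linear part $b_1$ and a quadratic part $b_2$. Thus $W$ is the completed bar construction of the DG algebra $\Lambda_+:=s^{-1}U$ defined by
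\[
b_1(sa)=-s\,da,\qquad b_2(sa\otimes sa')=(-1)^{|a|+1}s(aa').
\]
Write $\Lambda:=R\oplus\Lambda_+=\prod_{n\geq0}\Lambda_n$, where $\Lambda_n=s^{-1}U_n$ has \emph{weight} $n$. The differential is the sum of the internal differential of $Y$ and a part of weight one. With respect to the former, the products $\Lambda_m\otimes\Lambda_n\to\Lambda_{m+n}$ are suspensions of $\pm\times$, so they are equivalences.

A \emph{twisted module} on a complex $E$ is a right DG $\Lambda$-module $E\otimes\Lambda$ whose differential has the form $Dx=dx+\sum x'\otimes a$, with $a\in\Lambda_+$. Put $t(x):=\sum(-1)^{|x'|+1}x'\otimes sa$. The sum $t+(t\otimes1)t+\cdots$ defines a coassociative family of coactions
\[
\delta_r:E\to E\otimes W_r.
\]
As usual for a bar construction, $D^2=0$ if and only if the $\delta_r$ are chain maps. Suspending a twisted module suspends its coactions.

Now suppose $Y(1)$ is perfect. Choose a bounded complex $V$ of finitely generated projective modules and an equivalence $g:V\to\Lambda_1$. Let $K:=R\oplus sV$, with projection $\varepsilon:K\to R$.

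\begin{lemma}\label{K}
There is a twisted module on $K$ with the following properties.
\begin{enumerate}
\item[(i)] The map $(\varepsilon\otimes1)\delta_1:sV\to Y(1)$ is an equivalence.
\item[(ii)] For every twisted module $E\otimes\Lambda$ and chain map $\lambda:E\to R$, there is a map of DG modules $\varphi:E\otimes\Lambda\to K\otimes\Lambda$ whose reduction $\bar\varphi:E\to K$ modulo $\Lambda_+$ satisfies $\varepsilon\bar\varphi=\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $V$ weight one. Since $V$ is bounded and finitely generated projective, $V\otimes\Lambda=\prod_nV\otimes\Lambda_n$. We construct a twisted differential $D$ on $V\otimes\Lambda$ and a DG module map $\psi:V\otimes\Lambda\to\Lambda_+$, starting from $d_V$ and $g$.

Suppose that the $\Lambda$-linear maps $D^2$ and $e:=d\psi-\psi D$ raise weight by at least $p\geq1$. Let $z:V\to V\otimes\Lambda_p$ and $u:V\to\Lambda_{p+1}$ be their components of weight $p$. The identities $[D,D^2]=0$ and $de+eD=-\psi D^2$ give $\nabla z=0$ and $\nabla u=-\tilde gz$. Here $\tilde g$ is composition with the equivalence $V\otimes\Lambda_p\to\Lambda_{p+1}$. Adding terms $D_p$ and $\psi_p$ of weight $p$ changes $z$ by $\nabla D_p$, and $u$ by $\nabla\psi_p-\tilde gD_p$. Since the cone of $\tilde g$ is acyclic, both can be made zero. In the limit, $D^2=0$ and $e=0$.

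Let $K\otimes\Lambda$ be the cone of $\psi:V\otimes\Lambda\to\Lambda$. The map in (i) is $sv\mapsto-sg(v)$. The kernel $L$ of $K\otimes\Lambda\to R$ is complete for the weight filtration. Its graded pieces are the cones of the equivalences $V\otimes\Lambda_{p-1}\to\Lambda_p$. Hence $\Hom_\Lambda(E\otimes\Lambda,L)$ has a complete filtration with contractible quotients, and is acyclic. This proves (ii).
\end{proof}

\subsection{Enlarging a Coalgebra}

\begin{lemma}\label{enlarge}
Let $Y$ be a Segal coalgebra with $Y(1)$ perfect, let $F$ be any DG coalgebra, and let $f:F\to W(Y)$ be a map of DG coalgebras. There exist a graded split injection of DG coalgebras $j:F\to F'$, an extension $f':F'\to W(Y)$ of $f$ as a map of DG coalgebras, and a chain map $\sigma:Y(1)\to F'$, such that
\[
\pi f'\sigma\simeq1\qquad\text{and}\qquad j\simeq\sigma\pi f.
\]
If $F$ and $V$ are free of finite rank, so is $F'/F$.
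\end{lemma}

\begin{proof}
Let $E:=R\oplus F$ be the right $F$-comodule with $\delta_E(1)=0$ and $\delta_E(x)=1\otimes x+\Delta x$ for $x\in F$. Let $\lambda:E\to R$ be the projection. The coaction $(1\otimes f)\delta_E$ defines a twisted module on $E$. Choose $\varphi$ as in Lemma \ref{K}(ii). Its cone is a twisted module on
\[
C:=K\oplus sE,\qquad d(sx)=\bar\varphi x-s\,dx.
\]
Let $p:C\to sE$ be the projection, and let $\delta_{sE}$ be the suspension of $\delta_E$.

\emph{The coalgebra $F'$.} For a graded module $Q$, call a pair of maps $j:F\to Q$ and $\delta:C\to C\otimes Q$ of the same degree \emph{admissible} if
\[
(p\otimes1)\delta=(1\otimes j)\delta_{sE}\,p.
\]
Such a pair amounts to $j$ and an arbitrary map $C\to K\otimes Q$. Since $K$ is bounded and finitely generated projective, it amounts to a map to $Q$ from
\[
F':=F\oplus(K^*\otimes C).
\]
Thus $F'$ carries a universal admissible pair $(j,\delta)$: every admissible pair has the form $(uj,(1\otimes u)\delta)$ for a unique $u:F'\to Q$.

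The admissible pair $(jd,\ \delta d-(d\otimes1)\delta)$ defines a map $d:F'\to F'$ for which $j$ and $\delta$ commute with differentials. The admissible pair $((j\otimes j)\Delta,\ (\delta\otimes1)\delta)$ defines $\Delta:F'\to F'\otimes F'$. By the uniqueness of $u$, we have $d^2=0$, a pair of chain maps corresponds to a chain map, and $\Delta$ is coassociative. So $F'$ is a DG coalgebra and $C$ is a DG comodule over it.

The map $F\to W_r$ and the coaction $\delta_r$ of the cone form an admissible pair of chain maps. These pairs define $f':F'\to W$. It is a coalgebra map because the family $\delta_r$ is coassociative.

\emph{The homotopies.} Extend $\varepsilon$ to a graded map $C\to R$ that vanishes on $sE$. Define a chain map $\sigma_0:=(\varepsilon\otimes1)\delta:sV\to F'$. By Lemma \ref{K}(i), $\pi f'\sigma_0$ is an equivalence.

For $x\in F$ we have $\bar\varphi x\in sV$, because $\varepsilon\bar\varphi x=\lambda x=0$. Put $h(x):=(\varepsilon\otimes1)\delta(sx)$. Since $\delta$ is a chain map and $\varepsilon d=\lambda s^{-1}p$,
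\begin{align*}
dh(x)&=(\varepsilon\otimes1)\delta(\bar\varphi x-s\,dx)-(\varepsilon d\otimes1)\delta(sx)\\
&=\sigma_0\bar\varphi x-h(dx)-(\lambda\otimes j)\delta_E(x)\\
&=\sigma_0\bar\varphi x-h(dx)-j(x).
\end{align*}
Thus $j\simeq\sigma_0\bar\varphi$, and hence $\pi f\simeq(\pi f'\sigma_0)\bar\varphi$. Let $\sigma$ be the composite of $\sigma_0$ with a homotopy inverse of $\pi f'\sigma_0$.
\end{proof}

Let $B$ be a DG bialgebra and let $B\to C$ be a graded split injection of DG coalgebras. Let $B[C]$ be the DG algebra generated by the complex $C$, subject to the multiplication of $B$. As a graded algebra it is the free product of $B$ and the tensor algebra on $C/B$, so it contains $C$ as a graded summand. The coproduct of $C$ is multiplicative on $B$, so it extends to $B[C]$ and makes it a DG bialgebra. Likewise, a coalgebra map from $C$ to a complete DG bialgebra that is multiplicative on $B$ extends to a bialgebra map on $B[C]$.

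\subsection{Perfect $A_\infty$-Bialgebras}

\begin{proposition}\label{factor}
Let $Y$ be a strict Segal algebra with $Y(1)$ perfect. Every bialgebra map from a DG bialgebra $S_0$ to $W(Y)$ factors through a DG bialgebra $S$ for which $S\to W(Y)$ is an equivalence.
\end{proposition}

\begin{proof}
Given $S_i\to W(Y)$, apply Lemma \ref{enlarge} with $F=S_i$, and put $S_{i+1}:=S_i[F']$. Let $S:=\bigcup_iS_i$, and let $Q$ be any complex. Since the inclusions are graded split, $\Hom(S,Q)$ is the limit of a tower of surjections with terms $\Hom(S_i,Q)$. By the two homotopies in Lemma \ref{enlarge}, the maps
\[
H_*\Hom(Y(1),Q)\to H_*\Hom(S_i,Q)
\]
form an isomorphism of pro-modules. By the Milnor sequence, $\Hom(Y(1),Q)\to\Hom(S,Q)$ is a homology isomorphism. As $Q$ is arbitrary, $S\to Y(1)$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perfect}]
For $Y$ as in Proposition \ref{factor}, call a DG bialgebra $S$ a \emph{model} of $Y$ if there is a bialgebra map $S\to W(Y)$ that is an equivalence. Taking $S_0=0$ shows that models exist. Taking for $S_0$ the free product of two models shows that any two are weakly equivalent.

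If $S$ is a model of $Y=P*X^\otimes$, then $X^\otimes\sim W(Y)^{\hot}\sim S^\otimes$ by the proof of Theorem \ref{main}(i). Proposition \ref{zigzag} gives an equivalence $X\Rightarrow S$.

Now let $X\Rightarrow B$ and $X'\Rightarrow B'$ be equivalences to DG bialgebras, with $X$ and $X'$ equivalent. Then $B^\otimes$ and $B'^\otimes$ are joined by a zigzag of strict Segal algebras. For each arrow $Y\to Y'$ in it, a model of $Y$ is also a model of $Y'$. By \eqref{unit}, $B$ and $B'$ are models of the two ends. Hence they are weakly equivalent. The converse and the bijection follow as in Theorem \ref{main}.
\end{proof}

\subsection{Locally Finite $A_\infty$-Bialgebras}

A DG bialgebra is \emph{cellular} if it is a free graded algebra on a set of generators, and each generator lies in a finite set of words that spans a DG subcoalgebra. Unions and concatenations of such sets of words again span DG subcoalgebras. So a cellular DG bialgebra is locally finite. A complex with a basis that is a union of finite sets spanning subcomplexes is semi-free. Hence homology isomorphisms between locally finite objects are equivalences.

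\begin{definition}
A \textbf{bounded Segal algebra} is a strict Segal algebra $Y$ written as a directed union of Segal subcoalgebras $Y_\alpha$, such that
\begin{enumerate}
\item $Y_\alpha(n)$ is a graded summand of $Y(n)$,
\item $Y_\alpha(1)$ is equivalent to a free complex of finite rank, and
\item for any $\alpha,\beta$ there is a $\gamma$ such that \eqref{product} maps $Y_\alpha(n)\otimes Y_\beta(n)$ into $Y_\gamma(n)$ for all $n$.
\end{enumerate}
A map $Y\to Y'$ is \textbf{bounded} if it sends each $Y_\alpha$ into some $Y'_\beta$.
\end{definition}

By (1), $W_r(Y_\alpha)$ is a graded summand of $W_r(Y)$. By (3), $W^b(Y):=\bigcup_\alpha W(Y_\alpha)$ is a subalgebra of $W(Y)$. A \emph{bounded model} of $Y$ is a cellular DG bialgebra $S$ with a bialgebra map $S\to W(Y)$ that is a homology isomorphism and has image in $W^b(Y)$.

\begin{lemma}\label{cell}
\begin{enumerate}
\item[(i)] Every bounded Segal algebra has a bounded model, and any two of its bounded models are weakly equivalent.
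\item[(ii)] Let $B$ be a DG bialgebra that is a directed union of DG subcoalgebras $B_\alpha$, each a free graded summand of finite rank. Then there is a homology isomorphism of DG bialgebras $S\to B$ with $S$ cellular.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S_0$ be cellular, and let $f:S_0\to W(Y)$ be a bialgebra map with image in $W^b(Y)$. Given $S_i$, consider all pairs $(F,\alpha)$, where $F\subseteq S_i$ is a DG subcoalgebra spanned by a finite, possibly empty, set of words and $f(F)\subseteq W(Y_\alpha)$. Apply Lemma \ref{enlarge} to $F\to W(Y_\alpha)$, with $V$ free. Let $C$ be the coalgebra obtained by gluing all the resulting $F'$ to $S_i$ along the $F$, and put $S_{i+1}:=S_i[C]$. Then $S_{i+1}$ is cellular and maps into $W^b(Y)$. Let $S:=\bigcup_iS_i$.

Each class in $H_*(Y(1))$ comes from some $Y_\alpha(1)$, and $\sigma$ lifts it to $S$. Conversely, let $z\in S$ be a cycle such that $\pi f(z)$ bounds. There is a pair $(F,\alpha)$ with $z\in F$ such that $\pi f(z)$ bounds in $Y_\alpha(1)$. Since $j\simeq\sigma\pi f$, the cycle $z$ bounds in $F'$. So $S$ is a bounded model. Now take for $S_0$ either zero or the free product of two bounded models.

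(ii) Use the same construction with $B_\alpha$ in place of both $W(Y_\alpha)$ and $Y_\alpha(1)$. For $F'$ take the mapping cylinder of $F\to B_\alpha$, formed with the chain coalgebra of an interval. It has the properties listed in Lemma \ref{enlarge}.
\end{proof}

Let $X$ be locally finite and let $\Phi$ be a finite subset of its basis. Define $\Phi_1\subseteq\Phi_2\subseteq\cdots$ recursively. The set $\Phi_c$ is the smallest subset of the basis whose span $\langle\Phi_c\rangle$ is closed under $d$ and all $\omega_1^n$, which contains $\Phi$, and which contains all factors of
\[
\omega_m^n(x_1\otimes\cdots\otimes x_m),\qquad m\geq2,\quad n\geq1,\quad x_i\in\Phi_{c_i},\quad\textstyle\sum_ic_i\leq c.
\]
These sets are finite by (a) and (b), and they increase with $\Phi$. By induction on the number of vertices, a graph with path matrix $(a_{ji})$ defines a map
\begin{equation}\label{estimate}
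\textstyle\bigotimes_i\langle\Phi_{c_i}\rangle\longrightarrow\bigotimes_j\langle\Phi_{c'_j}\rangle,\qquad c'_j:=\sum_ia_{ji}c_i.
\end{equation}

Let $Y:=P*X^\otimes$. For $\alpha=(\Phi,c)$, let $Y_\alpha(n)\subseteq\BB_P(n)\otimes_MX^\otimes$ be spanned by the elements $\beta\otimes x_1\otimes\cdots\otimes x_m$ such that $\beta$ has some path matrix $(a_{ji})$ and
\[
x_i\in\Phi_{c_i},\qquad\textstyle\sum_ia_{ji}c_i\leq c\ \text{ for every output }j.
\]

\begin{lemma}\label{bounded}
The $Y_\alpha$ make $P*X^\otimes$ a bounded Segal algebra. The same definition makes $P*(N*X^\otimes)$ a bounded Segal algebra.
\end{lemma}

\begin{proof}
The differential preserves path matrices and the spans $\langle\Phi_{c_i}\rangle$. The maps $\Delta_i$ and $\times$ preserve the bound at each output. The product \eqref{product} adds the bounds, which gives (3). Clearly the $Y_\alpha$ are directed with union $Y$.

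The module $Y(n)$ has a basis consisting of the homogeneous free generators of $\BB_P(n)$ tensored with basis tensors of $X$. By \eqref{estimate}, $Y_\alpha(n)$ is spanned by part of this basis, which gives (1).

If $\BB_P(n)$ is replaced by $M(-,n)$, the definition yields $\langle\Phi_c\rangle^{\otimes n}$, again by \eqref{estimate}. The maps and homotopies of Lemma \ref{bar} preserve path matrices, so $\iota:\langle\Phi_c\rangle^{\otimes n}\to Y_\alpha(n)$ is an equivalence. Hence $Y_\alpha$ is a Segal coalgebra and satisfies (2).

For the second assertion, replace $\BB_P(n)$ by $\BB_P(n)\otimes_M\BB_N$. This right $M$-module is also free on homogeneous generators of nonnegative degree. It receives a homology isomorphism from $M(-,n)$, so the proof of Lemma \ref{bar} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{locfin}]
(i) Let $S(X)$ be a bounded model of $Y=P*X^\otimes$. Since $W(Y)$ is equivalent to the semi-free complex $X$, the map $S(X)\to W(Y)$ is an equivalence. Hence $X^\otimes\sim W(Y)^{\hot}\sim S(X)^\otimes$, and Proposition \ref{zigzag} applies.

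(ii) If $Y\to Y'$ is a bounded equivalence, a bounded model of $Y$ is a bounded model of $Y'$. A locally finite equivalence $G:X\Rightarrow X'$ gives equivalences
\[
P*X^\otimes\longleftarrow P*(N*X^\otimes)\longrightarrow P*X'^\otimes.
\]
The first is induced by $N\to P$ and the action of $P$. It preserves path matrices, so it is bounded. The second is induced by $G$. Given $(\Phi,c)$, choose a finite set $\Phi'$ containing all factors of $g_m^n(x_1\otimes\cdots\otimes x_m)$ for $m\leq c$, $n\geq1$ and $x_i\in\Phi_c$. By \eqref{estimate}, these are the only values of $G$ that occur in evaluating the part indexed by $(\Phi,c)$. By \eqref{estimate} for $X'$, that part is sent into the part indexed by $(\Phi',c)$. So the second map is bounded too, and Lemma \ref{cell}(i) shows that $S(X)$ and $S(X')$ are weakly equivalent.

If $X$ is a DG bialgebra, the complexes $\langle\Phi_c\rangle^{\otimes n}$ make $X^\otimes$ a bounded Segal algebra, and $P*X^\otimes\to X^\otimes$ is bounded. Choose $S\to X$ as in Lemma \ref{cell}(ii). By \eqref{unit}, $S$ is a bounded model of $X^\otimes$. So $S(X)$, $S$ and $X$ are weakly equivalent.

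(iii) Sufficiency follows from (i). Conversely, let $B$ be a DG bialgebra that is free over $R$, and let $k$ be the field of fractions. By the fundamental theorem of coalgebras, $B\otimes k$ is a directed union of finite dimensional DG subcoalgebras $C_\alpha$. Each $B_\alpha:=B\cap C_\alpha$ is a saturated submodule of a free summand of finite rank, so it is itself such a summand. Therefore
\[
\Delta B_\alpha\subseteq(B\otimes B)\cap(C_\alpha\otimes C_\alpha)=B_\alpha\otimes B_\alpha.
\]
Lemma \ref{cell}(ii) gives a homology isomorphism $S\to B$ with $S$ locally finite. It is an equivalence because both complexes are free over a principal ideal domain.
\end{proof}

\section{Applications and Examples}

The singular chains of a topological monoid form a DG bialgebra. If the monoid has the homotopy type of a finite CW complex, this structure transfers to the cellular chains of that complex, and Theorem \ref{perfect} gives the following.

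\begin{corollary}
Let $G$ and $G'$ be topological monoids, not necessarily connected, of the homotopy types of finite CW complexes. Over any commutative ring, their singular chain bialgebras are weakly equivalent if and only if the induced $A_\infty$-bialgebras on cellular chains are equivalent.
\end{corollary}

Theorem \ref{locfin} applies, for instance, when $X$ has a second grading by nonnegative integers, preserved by $d$ and all operations, whose pieces are free of finite rank.

We now show that finiteness conditions cannot be avoided. Let $k$ be a field. Setting $\omega_m^n=0$ for $m\geq2$ makes any $A_\infty$-coalgebra an $A_\infty$-bialgebra, since by (A) each graph in $\partial\theta_m^n$, $m\geq2$, has a vertex with at least two inputs. The same holds for morphisms. By (B), an $A_\infty$-coalgebra structure on $C$ is a continuous differential on the completed cobar construction $\widehat\Omega C:=\prod_{n\geq0}(s^{-1}C)^{\otimes n}$, and morphisms are continuous maps of augmented DG algebras. We write $\mm$ for the augmentation ideal, and $\mm^2$ for the set of \emph{finite} sums of products of its elements. The next lemma is a form of Cohn's inverse weak algorithm \cite{Cohn}.

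\begin{lemma}\label{rank}
Let $T$ be the ring of noncommutative power series over $k$ in finitely many letters of positive integer weights. Let $y=\sum_{i=1}^rf_ig_i$ with $f_i,g_i\in\mm$. Suppose that the part of $y$ of least weight contains $\ell$ words with distinct first letters, each of which is the only word in that part with its last letter. Then $r\geq\ell$.
\end{lemma}

\begin{proof}
Order words by weight and then lexicographically, and call the least word of a series its \emph{leading word}. Let $L:=\sum_if_iT\subseteq\mm$. If we keep the words of $y$ that end in a given letter and delete that letter, we obtain an element of $L$. So $L$ has leading words with $\ell$ distinct first letters.

Let $\Gamma$ be the set of leading words of $L$ that have no other leading word of $L$ as a prefix. Then $\#\Gamma\geq\ell$. For $\gamma\in\Gamma$ choose $h_\gamma\in L$ with leading word $\gamma$. Repeated subtraction of leading terms writes each element of $L$ as a convergent sum $\sum_\gamma h_\gamma a_\gamma$. The expression is unique, because the nonzero summands have distinct leading words. The constant terms of the $a_\gamma$ define a linear map $L/L\mm\to k^\Gamma$ that sends the $h_\gamma$ to the unit vectors. Hence $\#\Gamma\leq\dim L/L\mm\leq r$.
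\end{proof}

\begin{example}[Existence fails]\label{noexistence}
Let $s^{-1}H$ have a basis consisting of $u,x_n,y_n$ $(n\geq1)$ in degree $0$ and $z$ in degree $1$. Define an $A_\infty$-coalgebra structure on $H$ by
\[
\partial z:=\sum_{n\geq1}x_nu^ny_n.
\]
Suppose $H$ is equivalent to a DG bialgebra $B$. An equivalence $B\Rightarrow H$ gives a map $\rho:\widehat\Omega B\to\widehat\Omega H$. There is a cycle $b\in B$ with $\rho(s^{-1}b)=z+\xi$, where the words of $\xi$ have length at least two. Since $\Delta b$ is a finite sum, $\partial(z+\xi)$ is a sum of $r$ products of elements of $\mm$, for some $r$.

Choose $\ell>r$, and set $x_n=y_n=0$ for $n>\ell$. Give $u$ and $y_n$ weight $1$, give $x_n$ weight $\ell+1-n$, and give $z$ weight $\ell+2$. Then $\partial$ preserves weight, and the part of $\partial(z+\xi)$ of least weight is $\sum_{n\leq\ell}x_nu^ny_n$. This contradicts Lemma \ref{rank}. So no ordinary DG bialgebra induces $H$.
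\end{example}

\begin{example}[Uniqueness fails]\label{nouniqueness}
Let $V$ have a basis consisting of $a_n,b_n,c_n,e_n$ in degree $0$ and $p_n,q_n,z$ in degree $1$, where $n\geq1$. Put $w_n:=a_n^nc_nb_n^n$. Define DG algebras $A$ and $A'$, both free on $V$, by
\[
\partial p_n=c_nb_n^n-e_nb_{n+1}^{n+1},\qquad
\partial q_n=a_n^ne_n-a_{n+1}^{n+1}c_{n+1},
\]
with $\partial z=0$ in $A$ and $\partial z=w_1$ in $A'$. Let $B$ and $B'$ be their reduced bar constructions, regarded as DG bialgebras with zero product. The universal twisting cochains give maps $\widehat\Omega B\to\widehat A$ and $\widehat\Omega B'\to\widehat A'$ to the completions by word length. Their linear parts are the standard homology isomorphisms onto $sV$. Thus $\widehat A$ and $\widehat A'$ describe the induced structures on homology. The series
\[
y:=\sum_{n\geq1}\bigl(a_n^np_n+q_nb_{n+1}^{n+1}\bigr)
\]
satisfies $\partial y=\sum_n(w_n-w_{n+1})=w_1$. So $z\mapsto z+y$ is an isomorphism $\widehat A'\to\widehat A$, and $B$ and $B'$ induce isomorphic $A_\infty$-bialgebras. We show that they are not weakly equivalent.

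\emph{An invariant.} Call a homology class of a DG coalgebra $C$ \emph{finitely primitive} if it has a representative $x$ such that $s^{-1}x+\mm^2$ contains a cycle of $\widehat\Omega C$. The choice of $x$ is immaterial, since $s^{-1}dx'$ is a boundary modulo $\mm^2$.

Let $C\to C'$ be an injective homology isomorphism of DG coalgebras, and write $C'=C\oplus D\oplus dD$ with $d$ injective on $D$. Then $\widehat\Omega C'$ is topologically free on $s^{-1}C$, $s^{-1}D$ and $\partial s^{-1}D$. Killing the last two gives a DG algebra retraction onto $\widehat\Omega C$. So the finitely primitive classes of $C$ and $C'$ correspond. By the mapping cylinder, the same holds for every homology isomorphism. The class of $z$ in $H_2(B)$ is finitely primitive. It suffices to show that no nonzero class in $H_2(B')$ is.

\emph{The calculation.} Such a class would give a cycle $v+\xi$ in $\widehat A'$ with $0\neq v\in V_1$ and $\xi\in\mm^2$. The coefficients of $c_nb_n^n$ and $a_n^ne_n$ in $\partial(v+\xi)$ are those of $p_n$ and $q_n$ in $v$. We may therefore assume $v=-z$, so that $\partial\xi=w_1$.

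Let $\xi$ be a sum of $r$ products, and choose $\ell>r$. Kill $e_\ell$, $q_\ell$ and all generators of index greater than $\ell$. This is compatible with $\partial$. Put $L:=\ell!$. Give $a_n,b_n$ weight $L/n$, give $c_n,e_n$ weight $1$, give $p_n,q_n$ weight $L+1$, and give $z$ weight $2L+1$. Then $\partial$ preserves weight. The words of $\xi$ of weight at most $2L+1$ do not contain $z$.

We claim that $\partial$ is injective on the span of the words of degree $1$ and weight at most $2L+1$ that do not contain $z$. Regard each such word as an edge joining the two words in its boundary; if it contains $p_\ell$, one end is missing. The edges at a word of degree $0$ correspond to the occurrences in it of monomials of the $\partial p_n$ and $\partial q_n$. These monomials have weight $L+1$, so two occurrences must overlap. This happens only in the words $w_n$, $n\geq2$, and $a_n^ne_nb_{n+1}^{n+1}$. The graph therefore consists of isolated edges and one path, which runs from $w_1$ through $w_\ell$ to a missing end. This proves the claim.

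It follows that the part of $\xi$ of least weight is the image of $y$. Lemma \ref{rank}, applied to the words $a_n^np_n$, gives $r\geq\ell$, a contradiction.

Both $B$ and $B'$ are locally finite. So the equivalence in Theorem \ref{locfin}(ii) cannot be allowed to be arbitrary.
\end{example}

Our last example explains why we use chain homotopy equivalences over a general ring.

\begin{example}\label{torsion}
Let $p$ be a prime, and let $B:=\mathbb Z[x]/(x^2,px)$ be the Hopf algebra with $x$ primitive of degree $1$. Let $A$ have basis $1,a,b$ in degrees $0,1,2$, with $db=pa$. The map $g:A\to B$ with $g(1)=1$ and $g(a)=x$ is a free resolution. Suppose $g$ extends to a morphism for some $A_\infty$-bialgebra structure on $A$.

Composition with $g$ is injective on homotopy classes of maps $A\to A$. Hence $1$ is a homotopy unit of $A$, and the projection $A\to\mathbb Z$ is a homotopy counit. The differential vanishes modulo $p$, so in $A/pA$ the unit, counit and Hopf relations hold strictly. There we have
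\[
\Delta a=a\otimes1+1\otimes a,\qquad\Delta b=b\otimes1+\lambda\,a\otimes a+1\otimes b
\]
for some $\lambda$. Moreover $a^2=0$, because $A$ has no nonzero $2$-cycle. So $a\otimes b$ has coefficient $1$ in $\Delta a\,\Delta b=\Delta(ab)$. But $ab=0$ for degree reasons, a contradiction. Thus freeness of $A$ alone does not suffice for transfer; here $g\otimes g$ is not a homology isomorphism.
\end{example}

\end{document}
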